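\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Nonlinear damped wave equation with $L^r$ data]{The critical exponent
for the nonlinear damped wave equation with $L^r$ data in all space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
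We determine the critical exponent of
\[
  \partial_t^2u-\Delta u+\partial_tu=|u|^p
\]
for small finite-energy data with additional $L^r$ integrability, in every
dimension $n$ and for every $r\in[1,2]$. The expected value $1+\frac{2r}{n}$ was
known under restrictions on $n$ and $r$. We show that it is wrong in general.
The critical exponent is the larger of $1+\frac{2r}{n}$ and the positive root of
$p(p-1)=\frac{2m}{n}$, where $m\in[r,2]$ is an explicit function of $n$, $r$ and
the smoothness of the data. For instance, the Fujita exponent $1+\frac2n$ is
critical for data in $(H^1\cap L^1)\times(L^2\cap L^1)$ if and only if $n\le4$.
Small solutions are global at the critical exponent unless it equals
$1+\frac2n$. In all blow-up cases we find the sharp order of the shortest
lifespan for data of a given size.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of the damped wave equation
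\[
  \partial_t^2u-\Delta u+\partial_tu=0
\]
decay like those of the heat equation, as has been known since the work of
Matsumura \cite{Ma76}. It is therefore natural to expect that the Cauchy problem
\begin{equation}\label{dw}
  \begin{cases}
  \partial_t^2u-\Delta u+\partial_tu=\cN(u), & t>0,\ x\in\R^n,\\
  (u,\partial_tu)(0)=\ve(u_0,u_1)
  \end{cases}
\end{equation}
with $\cN(u)=|u|^p$ has the same critical exponent as the semilinear heat
equation. By this we mean the power which separates global existence for all
small data from blow-up for some arbitrarily small data. For the heat equation
with data in $L^r$, this power is $1+\frac{2r}{n}$ (see Weissler \cite{We81}).

The expectation has been confirmed in every dimension when the decay of the data
is imposed by compact support or by a weight. See Todorova and Yordanov
\cite{ToYo01}, Zhang \cite{Zh01}, and \cite{HaKaNa04,IkTa05,IkInWa17,So19}.
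Less is known without weights. Nakao and Ono \cite{NaOn93} treated $r=2$. For
$r=1$, global existence above $1+\frac2n$ is due to Ikehata and Ohta
\cite{IkOh02} for $n\le2$ and to Ono \cite{On03} for $n=3$. Narazaki \cite{Na04}
reached $n\le5$ under further assumptions on the data. Intermediate values of
$r$ were first studied in \cite{IkOh02}, for $n\le6$.

Our starting point is the paper of Ikeda, Inui, Okamoto and Wakasugi
\cite{IIOW}. Put
\[
  \beta=(n-1)\Big(\frac1r-\frac12\Big).
\]
For $r\in(1,2]$ and small data in $(H^s\cap H^\beta_r)\times(H^{s-1}\cap L^r)$,
Theorems 1.4 and 1.5 of \cite{IIOW} give global solutions for
$p\ge1+\frac{2r}{n}$, provided that
\begin{equation}\label{old}
  r\ge\frac{2(n-1)}{n+1}
  \qquad\text{or}\qquad
  r\Big(1+\frac{2r}{n}\Big)>2 .
\end{equation}
In the second case $H_r^\beta$ may be replaced by $L^r$. These theorems also
require $[s]\le p$, and $p\le1+\frac{\min\{n,2\}}{n-2s}$ if $2s<n$. Both
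conditions in \eqref{old} force $r\to2$ as $n\to\infty$. Later work deals with
$r>2$ for polynomial nonlinearities \cite{IkInWa25}, and with data in
$\dot H^{-\gamma}$ for $n\le6$ \cite{ChRe23,DA24,Mg25}.

We shall see that \eqref{old} can be weakened but cannot be removed, and we find
the critical exponent for all $n$ and all $r\in[1,2]$. Throughout the paper,
$\cN:\R\to\R$ satisfies
\begin{equation}\label{N}
  \cN(0)=0,\qquad |\cN(u)-\cN(v)|\le C|u-v|(|u|+|v|)^{p-1},
\end{equation}
where $1<p\le\frac{n+3}{n-1}$ if $n\ge2$, and $1<p<\infty$ if $n=1$. The data
$U=(u_0,u_1)$ are real and belong to
\[
  \cX=(H^s\cap H_r^{\sigma_0})\times(H^{s-1}\cap H_r^{\sigma_1}).
\]
Here $H^\tau_r=\jb{\nabla}^{-\tau}L^r(\R^n)$, and
\begin{equation}\label{par}
  r\in[1,2],\qquad s\ge1,\qquad \sigma_0,\sigma_1\ge0,\qquad
  \sigma:=\min\{\sigma_0,\sigma_1+1\}\le s .
\end{equation}
The last condition is automatic when $\sigma_1=0$. The classes of \cite{IkOh02}
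and \cite{IIOW} correspond to $(\sigma_0,\sigma_1)=(0,0)$ and $(\beta,0)$.
By Proposition \ref{prop_lwp} below, \eqref{dw} has a unique maximal mild
solution
\[
  u\in C([0,T(\ve));H^1)\cap C^1([0,T(\ve));L^2),
\]
and we call $T(\ve)$ its lifespan.

Define $m\in[r,2]$ and $p_c$ by
\begin{gather}
  \label{m}
  \frac1m-\frac12=\frac{s}{s+(\beta-\sigma)_+}\Big(\frac1r-\frac12\Big),\\
  \label{pc}
  p_c=\max\bigg\{1+\frac{2r}{n},\ \frac12+\sqrt{\frac14+\frac{2m}{n}}\bigg\}.
\end{gather}
The second entry in \eqref{pc} is the positive root of $p(p-1)=\frac{2m}{n}$.

\begin{theorem}[Global existence for small data]\label{thm_gwp}
Let $n\ge1$ and assume \eqref{N} and \eqref{par}. If $p\ge p_c$ and
$p\ne1+\frac2n$, then there is $\ve_0>0$ such that $T(\ve)=\infty$ whenever
$\|U\|_{\cX}\le1$ and $0<\ve\le\ve_0$.
\end{theorem}

To describe the remaining cases, put
\[
  \omega_1=\frac1{p-1}-\frac{n}{2r},\qquad
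  \omega_2=\frac1{p(p-1)}-\frac{n}{2m},\qquad
  \omega=\max\{\omega_1,\omega_2\}.
\]
Then $\omega>0$ if and only if $p<p_c$.

\begin{theorem}[Lower bound of the lifespan]\label{thm_lb}
Let $n\ge1$ and assume \eqref{N} and \eqref{par}. There are $c,\ve_1>0$ such
that, whenever $\|U\|_{\cX}\le1$ and $0<\ve\le\ve_1$,
\[
  T(\ve)\ge
  \begin{cases}
  c\,\ve^{-1/\omega} & (p<p_c),\\
  \exp(c\,\ve^{-(p-1)}) & (p=p_c=1+\frac2n).
  \end{cases}
\]
\end{theorem}

Both theorems are optimal.

\begin{theorem}[Upper bound of the lifespan]\label{thm_ub}
In the same setting, let $\cN(u)=\pm|u|^p$. There are $C,\ve_2>0$ with the
following properties.
\begin{enumerate}
\item[(i)] If $p<p_c$, then for each $\ve\in(0,\ve_2]$ there is
$U\in C_0^\infty\times C_0^\infty$ with $\|U\|_\cX\le1$ and
$T(\ve)\le C\ve^{-1/\omega}$.
\item[(ii)] If $p<p_c$, there is a single smooth $U$ with $\|U\|_\cX\le1$ such
that $T(\ve)\le C(\ve^{-1}|\log\ve|^2)^{1/\omega}$ for all $\ve\in(0,\ve_2]$.
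\item[(iii)] If $p=1+\frac2n$, there is $U\in C_0^\infty\times C_0^\infty$ with
$\|U\|_\cX\le1$ such that $T(\ve)\le\exp(C\ve^{-(p-1)})$ for all
$\ve\in(0,\ve_2]$.
\end{enumerate}
\end{theorem}

The new part of Theorem \ref{thm_ub} is the case $\omega_2>\omega_1$. The case
$\omega=\omega_1$ follows from the usual test function method (compare
\cite[Theorem 1.8]{IIOW}), and (iii) is known (see \cite{LaZh19,IkSo19}). We
include their short proofs.

Thus $p_c$ is the critical exponent for $\cX$. It has the expected value
$1+\frac{2r}n$ if and only if
\begin{equation}\label{new}
  r\Big(1+\frac{2r}{n}\Big)\ge m .
\end{equation}
This is the sharp form of \eqref{old}. In the class of \cite{IIOW}, the first
condition in \eqref{old} says that $m=r$, and the second uses only $m\le2$.
We record the most familiar cases.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] For data in $(H^1\cap H_r^\beta)\times(L^2\cap L^r)$, the critical
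exponent is $1+\frac{2r}{n}$ if and only if
$r(1+\frac{2r}{n})\ge\frac{2(n-1)}{n+1}$. This holds for all $r\in[1,2]$ if
$n\le5$, and fails for $r$ near $1$ if $n\ge6$.
\item[(ii)] For data in $(H^1\cap L^r)\times(L^2\cap L^r)$ and $n\le4$, the
critical exponent is $1+\frac{2r}n$ for all $r\in[1,2]$. For $n\ge5$ and $r=1$
it is
\[
  \frac12+\sqrt{\frac14+\frac{4(n+1)}{n(n+3)}}\ >\ 1+\frac2n .
\]
\item[(iii)] For data in $(H^s\cap L^1)\times(H^{s-1}\cap L^1)$ with $s\ge1$,
the critical exponent is $1+\frac2n$ if and only if
$s\ge\frac{(n-1)(n-2)}{8}$.
\end{enumerate}
\end{corollary}

These statements are read off from \eqref{new}. In (i) we have
$m=\max\{r,\frac{2(n-1)}{n+1}\}$. In (ii) the quantity
$1-\frac rm=\frac{\beta}{1+\beta}(1-\frac r2)$ is nonincreasing in $r$, so that
$\frac mr\le\frac{2(n+1)}{n+3}$ with equality at $r=1$. In (iii) we have
$\frac1m=\frac12+\frac{s}{2s+n-1}$.

Let us explain the second exponent in \eqref{pc}. The high frequency part $w$ of
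the linear solution dies out exponentially. Before it does, it disperses, and
because of the derivative loss it lies in $L^m$ but in general not in $L^r$.
The source $|\ve w|^p$ has a low frequency part, which acts as a new datum for
the heat equation, of size $\ve^p$ in $L^{m/p}$. Weissler's condition for this
datum is $p\ge1+\frac{2m}{np}$.

\begin{remark}
A threshold produced by the second iterate was found earlier by Matsunaga
\cite{Mg25}. For data in $\dot H^{-\gamma}$ with large $\gamma$ and
$3\le n\le6$, he showed that the critical exponent is the root of
$p(p-1)=\frac4n$. His examples oscillate at a fixed frequency and decay barely
fast enough to be in $L^2$. For data in $L^r$, bounded frequencies produce no
such effect. Our examples have frequencies tending to infinity, and their slow
spatial decay is created by the wave propagator.
\end{remark}

\begin{remark}
{\rm(i)} We always have $p_c\le1+\frac4n<\frac{n+3}{n-1}$. Hence the upper bound
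on $p$ excludes only powers for which integrability below $L^2$ plays no role;
for those we refer to \cite{NaOn93} and to \cite{IIOW} with $r=2$.

\noindent
{\rm(ii)} We do not treat the range $0\le s<1$ allowed in \cite{IIOW}. Our
solutions lie in the energy space, and we do not claim that they stay in $L^r$,
or in $H^s$ when $s>1$. Theorems \ref{thm_gwp} and \ref{thm_lb} apply to
$|u|^{p-1}u$, but we prove their optimality only for $\pm|u|^p$.
\end{remark}

For the existence results we measure the solution on unit cubes of space-time.
Finite propagation speed and the Strichartz estimate show that these local norms
satisfy a discrete semilinear heat inequality. The Duhamel term in this
inequality has no derivative loss, whatever summability exponent is used. The
$L^p$ estimates of \cite{IIOW} are then needed only for the linear solution. For
the blow-up results we superpose concentrated bumps at random, so that the thin
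spherical waves they emit just fill a unit ball.

Section 2 contains the linear estimates and Section 3 the local theory.
Theorems \ref{thm_gwp} and \ref{thm_lb} are proved together in Section 4, and
Theorem \ref{thm_ub} in Section 5.

We close the introduction with notation. We write $a_+=\max\{a,0\}$,
$\jb{a}=(1+|a|^2)^{1/2}$ and $\cH^\tau=H^\tau\times H^{\tau-1}$. A prime on an
exponent denotes its H\"older conjugate. We fix
\[
  b=p+1,\qquad\text{so that}\qquad pb'=b .
\]
Let $P=\chi(|\nabla|)$, where $\chi$ is smooth, $\chi=1$ on $[0,1]$ and $\chi=0$
on $[2,\infty)$. Constants, including those implicit in $\lesssim$, may depend
on $n$, $p$, $\cN$, the parameters in \eqref{par} and auxiliary exponents. They
do not depend on $\ve$, on the data, or on the parameters $T$, $R$, $\lambda$
used below.

\section{Proof of the localized linear estimates}

\subsection{Known estimates for the linear equation}
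Let $\cD(t)$ be the Fourier multiplier with symbol
\[
  d(t,\xi)=e^{-t/2}\,\frac{\sin(t\sqrt{|\xi|^2-1/4})}{\sqrt{|\xi|^2-1/4}},
\]
which is an entire function of $\xi$. The solution of
$\partial_t^2v-\Delta v+\partial_tv=F$ with data $U=(u_0,u_1)$ is
$\cS U+\cI F$, where
\[
  \cS U(t)=\cD(t)(u_0+u_1)+\partial_t\cD(t)u_0,\qquad
  \cI F(t)=\int_0^t\cD(t-t')F(t')\,dt' .
\]
A mild solution of \eqref{dw} is a solution of $u=\ve\cS U+\cI\cN(u)$. By finite
propagation speed, the kernels of $\cD(t)$ and $\partial_t\cD(t)$ are supported
in $|x|\le t$. By the Plancherel theorem, $v=\cS U$ satisfies
\begin{equation}\label{energy}
  \|(v,\partial_tv)(t)\|_{\cH^\tau}
  +e^{t/2}\|(1-P)(v,\partial_tv)(t)\|_{\cH^\tau}\lesssim\|U\|_{\cH^\tau}
  \qquad(t\ge0,\ \tau\in\R).
\end{equation}

\begin{lemma}[Strichartz estimate]\label{lem_str}
Let $I=[t_0,t_1]$ with $|I|\le1$, and let
$\partial_t^2v-\Delta v+\partial_tv=F$ on $I\times\R^n$. Then
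\[
  \|v\|_{L^b(I\times\R^n)}+\|(v,\partial_tv)\|_{C(I;\cH^{1/2})}
  \lesssim\|(v,\partial_tv)(t_0)\|_{\cH^{1/2}}+\|F\|_{L^{b'}(I\times\R^n)} .
\]
\end{lemma}

\begin{proof}
First omit the damping term, and let $n\ge2$. With $b$ replaced by
$b_0=\frac{2(n+1)}{n-1}$ and with homogeneous Sobolev norms, this is the estimate
of Strichartz \cite{St77}. Since $|I|\le1$, Bernstein's inequality for $Pv$
allows inhomogeneous norms. By Duhamel's formula, a source in $L^1(I;H^{-1/2})$
is also allowed. As $2<b\le b_0$, we have $L^2\cap L^{b_0}\subset L^b$ and
$L^{b'}\subset L^2+L^{b_0'}$, which gives the estimate for $b$. For $n=1$ we use
instead $H^{1/2}\subset L^b$ and $L^{b'}\subset H^{-1/2}$. Finally, we regard
$\partial_tv$ as a source in $L^1(I;H^{-1/2})$ and apply Gronwall's inequality.
\end{proof}

Put
\[
  G(t,x)=\jb{t}^{-n/2}\big(1+\jb{t}^{-1/2}|x|\big)^{-n-1}.
\]

\begin{lemma}[\cite{IIOW}]\label{lem_iiow}
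Let $i\in\{0,1\}$ and $t\ge0$. The kernel of $P\partial_t^i\cD(t)$ is bounded in
absolute value by $CG(t,x)$. Moreover, for $1<\mu\le2$ and
$\beta_\mu=(n-1)(\frac1\mu-\frac12)$,
\begin{equation}\label{high}
  \|(1-P)\partial_t^i\cD(t)g\|_{L^\mu}
  \lesssim e^{-t/4}\|g\|_{H_\mu^{\beta_\mu-1+i}} .
\end{equation}
\end{lemma}

\begin{proof}
The estimate \eqref{high} is \cite[Proposition 2.5 and Section 2.2]{IIOW}, and
rests on the wave estimates of Miyachi \cite{Mi80} and Peral \cite{Pe80}. The
kernel bound for $i=0$ is \cite[Proposition 2.1]{IIOW}. We recall the argument,
which covers $i=1$ as well. For $|\xi|\le\frac14$ we have
\[
  \partial_t^id=\frac{z_+^ie^{tz_+}-z_-^ie^{tz_-}}{z_+-z_-},\qquad
  z_\pm=-\tfrac12\pm\sqrt{\tfrac14-|\xi|^2}.
\]
Here $z_\pm$ are smooth, $z_+\le-|\xi|^2$, $|\nabla z_+|\lesssim|\xi|$ and
$z_-\le-\frac12$. For $\frac14\le|\xi|\le2$, every derivative of $d$ decays
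exponentially in $t$. Hence
$|\partial_\xi^\gamma(\chi\,\partial_t^id)|
\lesssim\jb{t}^{|\gamma|/2}e^{-ct|\xi|^2}\one_{|\xi|\le2}$.
Integration by parts bounds the kernel by $C\jb t^{(l-n)/2}|x|^{-l}$ for $l=0$
and $l=n+1$.
\end{proof}

\subsection{Estimates on unit cubes for the Duhamel term}
For $k\in\Z_{\ge0}$ and $j\in\Z^n$, let
\[
  Q_{k,j}=[k,k+1)\times(j+[0,1)^n),\qquad
  [F]_q(k,j)=\|F\|_{L^q(Q_{k,j})} .
\]
Note that $[F]_q$ is nondecreasing in $q$. For functions on
$\Z_{\ge0}\times\Z^n$ we write $f(k)=f(k,\cdot)$ and
\[
  (f*g)(k,j)=\sum_{k'=0}^k\sum_{j'\in\Z^n}f(k-k',j-j')\,g(k',j').
\]
We also put $\Gamma(k,j)=e^{-k/2}\one_{|j|_\infty\le k+2}$. Then
$\Gamma\lesssim G$.

\begin{proposition}\label{prop_duh}
We have
\[
  [\cI F]_b\lesssim G*[F]_1+\Gamma*[F]_{b'} .
\]
\end{proposition}

\begin{proof}
By the triangle inequality we may assume that $F$ is supported in a single cube
$Q_{k',j'}$. By finite propagation speed, $\cI F$ vanishes on $Q_{k,j}$ unless
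$k\ge k'$ and $|j-j'|_\infty\le k-k'+2$. Fix such $(k,j)$.
Lemma \ref{lem_iiow} gives
\[
  |P\cI F|\lesssim G(k-k',j-j')\|F\|_{L^1}\quad\text{on }Q_{k,j}.
\]
It remains to show that
\[
  \|(1-P)\cI F\|_{L^b([k,k+1]\times\R^n)}\lesssim e^{-(k-k')/2}\|F\|_{L^{b'}} .
\]
For $k=k'$ this follows from Lemma \ref{lem_str}. For $k>k'$ we apply
Lemma \ref{lem_str} on $[k',k'+1]$, then \eqref{energy} on $[k'+1,k]$, and then
Lemma \ref{lem_str} on $[k,k+1]$.
\end{proof}

\subsection{Estimates on unit cubes for the high frequency part}
For $\mu\in(r,2)$, write $\frac1\mu=\frac\theta r+\frac{1-\theta}2$ and put
\[
  \tau(\mu)=\theta\sigma+(1-\theta)s .
\]
We also put $\tau(2)=s$. Since $\sigma\le s$, the function $\tau$ is
nondecreasing. If $\mu\ge m$, then \eqref{m} gives
$\theta(s+\beta-\sigma)\le s$, that is,
\begin{equation}\label{tau}
  \tau(\mu)\ge\theta\beta=(n-1)\Big(\frac1\mu-\frac12\Big)\qquad(\mu\ge m).
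\end{equation}

\begin{lemma}\label{lem_int}
If $\mu\in(r,2)$ or $\mu=2$, then $\cX$ is continuously embedded in
$H_\mu^{\tau(\mu)}\times H_\mu^{\tau(\mu)-1}$.
\end{lemma}

\begin{proof}
Let $\mu<2$. Bessel kernels are integrable, so $\jb\nabla^\sigma u_0$ and
$\jb\nabla^{\sigma-1}u_1$ belong to $L^r\cap H^{\rho}$, where
$\rho=s-\sigma\ge0$. It is enough to know that
$L^r\cap H^\rho\subset H_\mu^{(1-\theta)\rho}$. This is H\"older's inequality if
$\rho=0$, and follows by complex interpolation if $r>1$. If $r=1$ and $\rho>0$,
we use the Gagliardo--Nirenberg inequality in Sobolev--Slobodeckij spaces
\cite[Theorem 1]{BrMi18},
\[
  \|g\|_{W^{(1-\theta)\rho,\mu}}\lesssim\|g\|_{L^1}^\theta\|g\|_{H^\rho}^{1-\theta},
\]
and the embedding $W^{\tau,\mu}\subset H^\tau_\mu$, valid for $1<\mu\le2$.
\end{proof}

The next proposition gives two bounds. The first has the best summability, in a
weak local norm. The second has the Strichartz norm as its local norm, at the
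price of a factor $\frac n{n-1}$ in the summability exponent.

\begin{proposition}\label{prop_w}
Let $\|U\|_\cX\le1$ and $w=(1-P)\cS U$. Let $M,\widetilde M\in(1,\infty]$
satisfy $M\ge\max\{m,p\}$, $M>r$, and
\begin{equation}\label{Mt}
  \widetilde M>2\qquad\text{or}\qquad\frac n{\widetilde M}<\frac{n-1}M .
\end{equation}
Then, for some $c>0$,
\[
  \|[w]_p(k)\|_{\ell^M}+\|[w]_b(k)\|_{\ell^{\widetilde M}}\lesssim e^{-ck}
  \qquad(k\ge0).
\]
\end{proposition}

\begin{proof}
We begin with $[w]_b$. If $\widetilde M>2$, let $\mu=2$. Otherwise $n\ge2$, and
we let $\mu=\frac{nM}{n-1}$, so that $M<\mu<\widetilde M\le2$. In both cases
\begin{equation}\label{half}
  \tau(\mu)-n\Big(\frac1\mu-\frac12\Big)\ge\frac12 .
\end{equation}
This is clear in the first case. In the second, $\tau(\mu)\ge\tau(M)$ and
\eqref{tau} bound the left-hand side from below by
$(n-1)(\frac1M-\frac12)-\frac{n-1}M+\frac n2=\frac12$.

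Let $\zeta_j=\zeta(\cdot-j)$, $j\in\Z^n$, be a partition of unity with
$\zeta\in C_0^\infty$. The localization principle \cite[Section 2.4.7]{Tr92}
states that
\[
  \sum_j\|\zeta_jf\|_{H_\mu^\tau}^\mu\lesssim\|f\|_{H^\tau_\mu}^\mu
  \qquad(1<\mu<\infty,\ \tau\in\R).
\]
Put $a_j=\|\zeta_j(1-P)U\|_{\cH^{1/2}}$. By \eqref{half}, the Sobolev embedding
and Lemma \ref{lem_int}, we have $\|a\|_{\ell^\mu}\lesssim1$. Now
$w=\sum_j\cS(\zeta_j(1-P)U)$. Finite propagation speed, \eqref{energy} and
Lemma \ref{lem_str} yield
\[
  [w]_b(k,j)\lesssim\sum_{|j'-j|\le k+C}a_{j'},
  \qquad\text{and so}\qquad
  \|[w]_b(k)\|_{\ell^\mu}\lesssim\jb k^n .
\]
Applying \eqref{energy} and Lemma \ref{lem_str} to $w$ itself, we also get
$\|[w]_b(k)\|_{\ell^\infty}\lesssim e^{-k/2}$. Since $\mu<\widetilde M$,
interpolation gives exponential decay in $\ell^{\widetilde M}$.

We turn to $[w]_p$. If $M>2$, we use $[w]_p\le[w]_b$ and the bound just proved,
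with $M$ in place of $\widetilde M$. If $M\le2$, then $p\le M$, \eqref{high},
\eqref{tau} and Lemma \ref{lem_int} give
\[
  \|[w]_p(k)\|_{\ell^M}\le\|w\|_{L^M([k,k+1]\times\R^n)}\lesssim e^{-k/4}.
  \qedhere
\]
\end{proof}

\section{Local existence}

The local theory is standard for wave equations at or below the conformal power
(see Lindblad and Sogge \cite{LiSo95}). We give the proof because we need the
blow-up criterion under the sole assumption \eqref{N}.

\begin{proposition}\label{prop_lwp}
For $U\in\cH^1$ and $\ve>0$, the problem \eqref{dw} has a unique maximal mild
solution with $(u,\partial_tu)\in C([0,T(\ve));\cH^1)$. If $T(\ve)<\infty$, then
$u\notin L^b((0,T(\ve))\times\R^n)$.
\end{proposition}

\begin{proof}
By \eqref{N} and H\"older's inequality, on any subset of space-time,
\begin{equation}\label{lip}
  \|\cN(u)-\cN(v)\|_{L^{b'}}
  \lesssim(\|u\|_{L^b}+\|v\|_{L^b})^{p-1}\|u-v\|_{L^b}.
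\end{equation}
Suppose first that $U\in\cH^{1/2}$. On a short interval $I$, the norm of
$\ve\cS U$ in $L^b(I\times\R^n)$ is small. By Lemma \ref{lem_str} and
\eqref{lip}, the map $u\mapsto\ve\cS U+\cI\cN(u)$ is then a contraction on a
small ball of that space. The same estimates on short subintervals give
uniqueness in $L^b$. We obtain a maximal solution which is continuous in
$\cH^{1/2}$ and belongs to $L^b$ on compact time intervals. If its lifespan and
its total $L^b$ norm were both finite, then $(u,\partial_tu)$ would have a limit
in $\cH^{1/2}$ by Lemma \ref{lem_str}, and $u$ could be continued.

Now let $U\in\cH^1$, and let $J=[0,t_1]$ lie in the interval of existence. Put
$\delta_hf=f(\cdot+h)-f$. We divide $J$ into finitely many intervals on which
the $L^b$ norm of $u$ is small. Lemma \ref{lem_str} and \eqref{lip} then give
\[
  \|\delta_h(u,\partial_tu)\|_{C(J;\cH^{1/2})}\le C_{u,J}\|\delta_hU\|_{\cH^{1/2}}
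  \qquad(h\in\R^n).
\]
By the Plancherel theorem, $\|V\|_{\cH^1}^2$ is comparable to
\[
  \|V\|_{\cH^{1/2}}^2+\int_{\R^n}\|\delta_hV\|_{\cH^{1/2}}^2\frac{dh}{|h|^{n+1}} .
\]
Hence $(u,\partial_tu)\in C(J;\cH^1)$ by dominated convergence. Uniqueness in
this class follows from $H^1\subset L^b$.
\end{proof}

\section{Global existence and lower bound of the lifespan}

We call $p=p_c=1+\frac2n$ the \emph{exceptional case}. For $T\ge1$, put
\[
  \Lambda(T)=
  \begin{cases}
  (\log(e+T))^{1/(p-1)}&\text{in the exceptional case},\\
  T^{\omega_+}&\text{otherwise}.
  \end{cases}
\]
Theorems \ref{thm_gwp} and \ref{thm_lb} are immediate consequences of the
following statement.

\begin{proposition}\label{prop_main}
There is $c_0>0$ such that $T(\ve)>T$ whenever $\|U\|_\cX\le1$, $T\ge1$ and
$\ve\Lambda(T)\le c_0$.
\end{proposition}

\subsection{Exponents and function spaces}
Three sources, of sizes $\ve$, $\ve^p$ and $\ve^{p^2}$, will appear in the
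proof. We measure them in $\ell^{q_0}$, $\ell^{q_1}$ and $\ell^{q_2}$, where
\begin{equation}\label{qi}
  \frac n{2q_i}=\Big(\frac1{p-1}-p^i\omega_+\Big)_+\qquad(i=0,1,2).
\end{equation}
Since $\omega_1\le\omega_+<\frac1{p-1}$, we have
$r\le q_0\le q_1\le q_2\le\infty$ and $q_0<\infty$. Moreover,
\begin{equation}\label{qdiff}
  \frac n2\Big(\frac1{q_0}-\frac1{q_i}\Big)\le(p^i-1)\omega_+ .
\end{equation}

\begin{lemma}\label{lem_exp}
The exponents $M=pq_1$ and $\widetilde M=p^2q_2$ satisfy the assumptions of
Proposition \ref{prop_w}.
\end{lemma}

\begin{proof}
Since $M\ge pr$, we have $M\ge p$ and $M>r$. From $\omega_+\ge\omega_2$ we get
\[
  \frac n{2M}=\Big(\frac1{p(p-1)}-\omega_+\Big)_+\le\frac n{2m},
\]
so that $M\ge m$. Suppose that $\widetilde M\le2$. Then $q_1$ and $q_2$ are
finite, and $p\le M<\widetilde M\le2$. Hence $p^2<2M$, and \eqref{qi} gives
\[
  \frac nM-\frac n{\widetilde M}
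  =\frac2{p(p-1)}-\frac2{p^2(p-1)}=\frac2{p^2}>\frac1M .
\]
This is the second alternative in \eqref{Mt}.
\end{proof}

Outside the exceptional case we have $q_1>1$. Indeed, $q_1>q_0\ge1$ if
$\omega>0$, while $q_1=\frac n2(p-1)>1$ if $p\ge p_c$ and $p\ne1+\frac2n$. We may
therefore fix $\nu$ with
\[
  \max\{p,q_0\}<\nu<pq_1 .
\]
In the exceptional case $\omega=0$ and $q_0=q_1=q_2=1$, and we take $\nu=p$. In
both cases we set
\[
  \alpha=\frac n2\Big(\frac1{q_0}-\frac1\nu\Big)>0,\qquad
  \gamma=\frac{n(p-1)}{2\nu}.
\]
By \eqref{qi},
\begin{equation}\label{ag}
  \gamma<1,\qquad 1-\gamma-(p-1)\alpha=(p-1)\omega_+ .
\end{equation}
In the exceptional case $p\alpha=1$. Otherwise $p\alpha<1$, because
$\alpha<\frac n{2q_0}-\frac n{2pq_1}\le\frac1p$.

For $f:\Z^n\to\R$, let $\|f\|_{\mu,T}$ be the supremum of
$\|f\|_{\ell^\mu(Q\cap\Z^n)}$ over all axis-parallel cubes $Q$ of side $\sqrt T$.
For functions on $\Z_{\ge0}\times\Z^n$ we use the norm
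\[
  \|A\|_{Y(T)}=\max_{0\le k\le T}\jb k^\alpha\|A(k)\|_{\nu,T}.
\]
It combines time weights as in \cite{We81} with uniformly local norms at the
diffusive scale. The next lemma is a discrete form of the uniformly local heat
estimate of Maekawa and Terasawa \cite{MaTe06}. In it, $*$ denotes convolution
on $\Z^n$.

\begin{lemma}\label{lem_ul}
For $1\le\mu\le\nu$ and $0\le k\le T$,
\[
  \|G(k)*f\|_{\nu,T}\lesssim\jb k^{-\frac n2(\frac1\mu-\frac1\nu)}\|f\|_{\mu,T}.
\]
\end{lemma}

\begin{proof}
Let $1+\frac1\nu=\frac1\rho+\frac1\mu$, $h=\jb k^{1/2}\lesssim\sqrt T$, and
$Q^l=\sqrt T(l+[0,1)^n)$ for $l\in\Z^n$. On a cube of side $\sqrt T$, the
function $(\one_{Q^l}G(k))*f$ depends only on the values of $f$ on a cube of
side $2\sqrt T$. By Young's inequality,
\[
  \|G(k)*f\|_{\nu,T}\lesssim\|f\|_{\mu,T}\sum_l\|\one_{Q^l}G(k)\|_{\ell^\rho}.
\]
Each term of the sum is at most $\|G(k)\|_{\ell^\rho}\lesssim h^{-n+n/\rho}$.
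For $|l|\ge2\sqrt n$ it is at most
\[
  CT^{\frac n{2\rho}}\,h\,(\sqrt T|l|)^{-n-1}\lesssim h^{-n+n/\rho}|l|^{-n-1}.
\]
Summing over $l$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem_Y}
{\rm(i)} If $\mu\in[q_0,\infty]$ and $\|f(k)\|_{\ell^\mu}\lesssim e^{-ck}$ for
some $c>0$, then
\[
  \|G*f\|_{Y(T)}\lesssim T^{\frac n2(\frac1{q_0}-\frac1\mu)}.
\]
{\rm(ii)} If $A\ge0$, then
$\|G*A^p\|_{Y(T)}\lesssim\Lambda(T)^{p-1}\|A\|_{Y(T)}^p$.
\end{lemma}

\begin{proof}
(i) If $\mu\le\nu$, Lemma \ref{lem_ul} gives
$\|(G*f)(k)\|_{\nu,T}\lesssim\jb k^{-\frac n2(\frac1\mu-\frac1\nu)}$. If
$\mu>\nu$, H\"older's inequality on a cube and $\|G(k)\|_{\ell^1}\lesssim1$ give
$\|(G*f)(k)\|_{\nu,T}\lesssim T^{\frac n2(\frac1\nu-\frac1\mu)}$. In either
case, multiply by $\jb k^\alpha$ and use $k\le T$.

(ii) Lemma \ref{lem_ul} with $\mu=\nu/p$ gives
\[
  \|(G*A^p)(k)\|_{\nu,T}\lesssim\|A\|_{Y(T)}^p
  \sum_{k'=0}^k\jb{k-k'}^{-\gamma}\jb{k'}^{-p\alpha}.
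\]
If $p\alpha<1$, then by \eqref{ag} the sum is at most
$C\jb k^{1-\gamma-p\alpha}=C\jb k^{-\alpha+(p-1)\omega_+}$. In the exceptional
case $\gamma=\alpha=\frac1p$, and the sum is at most
$C\jb k^{-\alpha}\log(e+k)$.
\end{proof}

\subsection{The a priori estimate}

\begin{proof}[Proof of Proposition \ref{prop_main}]
Let $c_0\le1$, and note that $\ve\le c_0$. Suppose that $T(\ve)\le T$. We shall
show that $u\in L^b((0,T(\ve))\times\R^n)$, which contradicts
Proposition \ref{prop_lwp}.

Let $w=(1-P)\cS U$ and $g=\Gamma*[w]_b^p$. Define
\[
  f_0(k,j)=\one_{k=0}\int_{j+[0,1)^n}(|u_0|+|u_1|)\,dx,\qquad
  f_1=[w]_p^p,\qquad f_2=g^p .
\]
We have $\|f_0(0)\|_{\ell^{q_0}}\le\|f_0(0)\|_{\ell^r}\lesssim1$. By
Proposition \ref{prop_w}, Lemma \ref{lem_exp} and Young's inequality,
$\|f_1(k)\|_{\ell^{q_1}}$ and $\|g(k)\|_{\ell^{pq_2}}$ decay exponentially. Thus,
for some $c>0$,
\begin{equation}\label{fi}
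  \|f_i(k)\|_{\ell^{q_i}}\lesssim e^{-ck}\qquad(i=0,1,2).
\end{equation}

Write $u=\ve w+z$, so that $z=\ve P\cS U+\cI\cN(u)$. For $t_1\in[0,T(\ve))$, put
$Z=[\one_{t<t_1}z]_b$ and $F=\one_{t<t_1}\cN(u)$. Since
$|\cN(u)|\lesssim\ve^p|w|^p+|z|^p$,
\[
  [F]_1\lesssim\ve^pf_1+Z^p,\qquad [F]_{b'}\lesssim\ve^p[w]_b^p+Z^p .
\]
Lemma \ref{lem_iiow} gives $[P\cS U]_b\lesssim G*f_0$. By
Proposition \ref{prop_duh} and $\Gamma\lesssim G$, we obtain
\[
  Z\le C_1\ve^pg+C_1\,G*(\ve f_0+\ve^pf_1+Z^p).
\]
We remove the first term on the right by setting $A=(Z-C_1\ve^pg)_+$. Then
$Z^p\lesssim A^p+\ve^{p^2}f_2$, and hence
\[
  A\lesssim G*(\ve f_0+\ve^pf_1+\ve^{p^2}f_2+A^p).
\]
By \eqref{fi}, Lemma \ref{lem_Y}\,(i) and \eqref{qdiff},
\[
  \ve^{p^i}\|G*f_i\|_{Y(T)}\lesssim\ve\,(\ve T^{\omega_+})^{p^i-1}\le\ve
  \qquad(i=0,1,2).
\]
Lemma \ref{lem_Y}\,(ii) now yields
\[
  \|A\|_{Y(T)}\le C_2\ve+C_2\Lambda(T)^{p-1}\|A\|_{Y(T)}^p ,
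\]
with $C_2$ independent of $T$ and $t_1$.

The left-hand side vanishes at $t_1=0$. It is finite and continuous in $t_1$.
Indeed, $\|\cdot\|_{Y(T)}$ is bounded by a $T$-dependent multiple of the
supremum norm, and replacing $t_1$ by $t_2>t_1$ changes $A$ by at most
$\|z\|_{L^b((t_1,t_2)\times\R^n)}$. If $c_0$ is small, it follows that
$\|A\|_{Y(T)}\le2C_2\ve$ for all $t_1<T(\ve)$.

In particular, $B=[\one_{t<t_1}u]_b$ satisfies
\[
  B\le A+C_1\ve^pg+\ve[w]_b\lesssim\ve
\]
pointwise. Using Proposition \ref{prop_duh} once more, we get
$B\le\ve[\cS U]_b+C\ve^{p-1}G*B$. By \eqref{energy} and Lemma \ref{lem_str},
\[
  \|B(k)\|_{\ell^b}\le C\ve+C\ve^{p-1}\sum_{k'=0}^k\|B(k')\|_{\ell^b}.
\]
All terms are finite, and for small $c_0$ the term $k'=k$ is absorbed by the
left-hand side. Induction on $k\le T$ bounds $\|u\|_{L^b((0,t_1)\times\R^n)}$
independently of $t_1<T(\ve)$. This is the required contradiction.
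\end{proof}

\section{Upper bound of the lifespan}

Replacing $u$ by $-u$ if necessary, we assume that $\cN(u)=|u|^p$.

\subsection{The test function inequality}
We use the test function method \cite{Zh01} in the form given by Ikeda and
Sobajima \cite{IkSo19}. Let $\eta:[0,\infty)\to[0,1]$ be smooth, with $\eta=1$
on $[0,\frac14]$ and $\eta=0$ on $[1,\infty)$. For $\rho\ge1$, put
\[
  \psi_\rho(t,x)=\eta\Big(\frac{t+|x|^2}{\rho^2}\Big)^{2p'},\qquad
  \Omega_\rho=\{(t,x);\ t\ge0,\ t+|x|^2<\rho^2\}.
\]

\begin{lemma}\label{lem_test}
Let $u$ be a solution which exists beyond the time $\rho^2$, and whose Cauchy
data vanish for $\frac\rho2\le|x|\le\rho$. Put
$D=\int_{|x|\le\rho}(u+\partial_tu)(0,x)\,dx$. Then
\begin{gather}
  \label{test1}
  D+\iint|u|^p\psi_\rho\le C\rho^{\frac{n+2}{p'}-2}
  \Big(\iint_{\Omega_\rho\setminus\Omega_{\rho/2}}|u|^p\psi_\rho\Big)^{1/p},\\
  \label{test2}
  D+\frac12\iint_{\Omega_{\rho/2}}|u|^p\le C\rho^{n-\frac2{p-1}} .
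\end{gather}
\end{lemma}

\begin{proof}
Testing the equation with $\psi_\rho$ gives
\[
  D+\iint|u|^p\psi_\rho=\iint u\,(\partial_t^2-\Delta-\partial_t)\psi_\rho .
\]
Since $2p'-2=2p'/p$, we have
$|(\partial_t^2-\Delta-\partial_t)\psi_\rho|
\lesssim\rho^{-2}\psi_\rho^{1/p}\one_{\Omega_\rho\setminus\Omega_{\rho/2}}$.
H\"older's inequality gives \eqref{test1}. Young's inequality then gives
\eqref{test2}, because $n+2-2p'=n-\frac2{p-1}$.
\end{proof}

\subsection{Construction of oscillating data}
Let $e_l$ be independent symmetric random signs. For $1\le\mu\le2$ and numbers
$a_l$, we have
$\E|\sum e_la_l|^\mu\le(\sum|a_l|^2)^{\mu/2}\le\sum|a_l|^\mu$. Consequently,
\begin{equation}\label{type}
  \E\Big\|\sum_le_lg_l\Big\|_{H_\mu^\tau}
  \le\Big(\sum_l\|g_l\|_{H_\mu^\tau}^\mu\Big)^{1/\mu}
  \qquad(1\le\mu\le2,\ \tau\in\R).
\end{equation}
Let $K=\{(t,x);\ 0\le t\le1,\ |x|\le2-t\}$. The following lemma provides a wave
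which exhibits the full loss of $\beta$ derivatives and yet has comparable $L^1$
and $L^2$ norms on $K$.

\begin{lemma}\label{lem_block}
Let $n\ge2$. For every large integer $\lambda$ there is a pair $\Phi$ of real
functions in $C_0^\infty(\{|x|<4\})$, both with integral zero, such that
\[
  \|\Phi\|_{\cH^s}\lesssim\lambda^s,\qquad
  \|\Phi\|_{H_r^{\sigma_0}\times H_r^{\sigma_1}}\lesssim\lambda^{\sigma-\beta},
\]
and such that $W=\cS\Phi$ satisfies
\[
  \|W\|_{L^1(K)}=1,\qquad\|W\|_{L^2(K)}\lesssim1,\qquad
  \|W\|_{L^\infty(K)}\lesssim\lambda^{n/2}.
\]
\end{lemma}

\begin{proof}
We first consider a single bump. Fix a real, nonzero
$\phi_0\in C_0^\infty(\{|x|<1\})$. Put $\phi=\Delta\phi_0$ and
$\phi_\lambda(x)=\lambda^{\frac{n-1}2}\phi(\lambda x)$. Let
\[
  \Psi=
  \begin{cases}
  (\phi_\lambda,0)&\text{if }\sigma=\sigma_0,\\
  (0,\lambda\phi_\lambda)&\text{otherwise},
  \end{cases}
  \qquad h=\cS\Psi .
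\]
Let $P_N$, $N=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections.
Since $\phi$ is the Laplacian of a test function, for every $L$ and $\mu\ge1$,
\begin{equation}\label{LP}
  \|P_N\phi_\lambda\|_{L^\mu}\lesssim\lambda^{\frac{n-1}2-\frac n\mu}
  \min\{(N/\lambda)^2,(\lambda/N)^L\}.
\end{equation}
Summing over $N$, we obtain
\begin{equation}\label{Psi}
  \|\Psi\|_{\cH^\tau}\lesssim\lambda^{\tau-\frac12}\quad(\tau\ge0),\qquad
  \|\Psi\|_{H_r^{\sigma_0}\times H_r^{\sigma_1}}
  \lesssim\lambda^{\sigma-\beta-\frac1r}.
\end{equation}
For $\frac12\le t\le1$, the function $h(t)$ is supported in $|x|\le2$. We claim
that, for these $t$,
\begin{equation}\label{h}
  \|h(t)\|_{L^2}^2\lesssim\lambda^{-1},\qquad
  \|h(t)\|_{L^\infty}\lesssim1,\qquad
  \int_{1/2}^1\|h(t')\|_{L^2}^2\,dt'\gtrsim\lambda^{-1}.
\end{equation}
The first bound follows from \eqref{energy} and \eqref{Psi}. For the second,
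recall the dispersive estimate
$\|e^{\pm it|\nabla|}P_Ng\|_{L^\infty}\lesssim N^{\frac{n+1}2}\|P_Ng\|_{L^1}$,
valid for $\frac12\le t\le1$. Put $\varpi=\sqrt{|\xi|^2-1/4}$. The functions
$e^{\pm it(\varpi-|\xi|)}$ are symbols of order zero on $|\xi|\ge1$, uniformly
for $t\le1$. Therefore
\[
  \|\partial_t^l\cD(t)P_Ng\|_{L^\infty}\lesssim N^{\frac{n-1}2+l}\|P_Ng\|_{L^1}
  \qquad(l=0,1),
\]
the case $N=1$ being trivial. We sum over $N$ by \eqref{LP}. For the third
bound, note that on $\lambda\le|\xi|\le2\lambda$ the function
$e^{t/2}\hat h(t,\xi)$ equals
\[
  \big(\cos(t\varpi)+O(\lambda^{-1})\big)\hat\phi_\lambda(\xi)
  \qquad\text{or}\qquad
  \lambda\varpi^{-1}\sin(t\varpi)\,\hat\phi_\lambda(\xi).
\]
For large $\lambda$, the integral of its squared modulus over
$t\in[\frac12,1]$ is at least $c|\hat\phi_\lambda(\xi)|^2$. The analytic
function $\hat\phi$ does not vanish identically on $1\le|\xi|\le2$, so
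integration in $\xi$ completes the proof of \eqref{h}.

We now superpose $\lambda$ bumps. Let $y_1,\dots,y_\lambda$ be uniformly
distributed in $\{|y|<3\}$, independent of each other and of the signs $e_l$.
Put
\[
  \Phi_0=\sum_{l=1}^\lambda e_l\Psi(\cdot-y_l),\qquad
  W_0=\cS\Phi_0=\sum_{l=1}^\lambda e_lh(t,\cdot-y_l).
\]
For $\frac12\le t\le1$ and $|x|\le1$, independence and \eqref{h} give
\begin{gather*}
  \E W_0(t,x)^2=c_n\lambda\|h(t)\|_{L^2}^2=:V(t)\lesssim1,\\
  \E W_0(t,x)^4\le3V(t)^2+\|h(t)\|_{L^\infty}^2V(t)\lesssim V(t).
\end{gather*}
By H\"older's inequality $\E W_0^2\le(\E|W_0|)^{2/3}(\E W_0^4)^{1/3}$, and so
$\E|W_0(t,x)|\gtrsim V(t)$. With the last bound in \eqref{h}, this gives
\[
  \E\|W_0\|_{L^1(K)}\ge c_1>0 .
\]
On the other hand, by \eqref{type} and \eqref{Psi}, the random variable
\[
  \Xi=\lambda^{\beta-\sigma}\|\Phi_0\|_{H_r^{\sigma_0}\times H_r^{\sigma_1}}
  +\sum_{\tau\in\{0,s,n\}}\lambda^{-\tau}\|\Phi_0\|_{\cH^\tau}
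\]
satisfies $\E\,\Xi\le C_1$. Hence there is a realization with
$\|W_0\|_{L^1(K)}>\frac{c_1}{2C_1}\Xi$. For this realization we set
$\Phi=\Phi_0/\|W_0\|_{L^1(K)}$. The bounds on $\Phi$ follow at once. Those on
$W$ follow from \eqref{energy} and
$\|f\|_{L^\infty}^2\lesssim\|f\|_{L^2}\|f\|_{H^n}$.
\end{proof}

\subsection{Proof of the blow-up results}

\begin{proposition}\label{prop_bu}
There are $C,\delta_0>0$ and, for every large $R$, a pair $U_R$ of functions in
$C_0^\infty(\{|x|<2R\})$ with $\|U_R\|_\cX\le1$ and the following property. Let
$0<\delta\le\delta_0$. If a solution exists beyond the time $16R^2$ and its
Cauchy data coincide with $\delta U_R$ on $|x|\le4R$, then
\[
  \delta\le CR^{-2\omega}.
\]
\end{proposition}

\begin{proof}
We shall apply \eqref{test2} with $\rho=4R$.

Suppose first that $\omega=\omega_1$. Take $U_R=(0,cR^{-n/r}\varphi(\cdot/R))$,
where $\varphi\in C_0^\infty(\{|x|<1\})$ is nonnegative and nonzero, and $c>0$
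is small. Then $\|U_R\|_\cX\le1$ and $D\sim\delta R^{n-n/r}$. Hence
\eqref{test2} gives $\delta\lesssim R^{-2\omega_1}$.

Suppose next that $\omega=\omega_2>\omega_1$. Then $m>r$, so that $r<2$,
$\beta>\sigma$ and $n\ge2$. Choose an integer
\[
  \lambda\sim R^{\,n(\frac1r-\frac12)/(s+\beta-\sigma)}.
\]
By \eqref{m},
\begin{equation}\label{bal}
  R^{n/2}\lambda^s\sim R^{n/r}\lambda^{\sigma-\beta}\sim R^{n/m}.
\end{equation}
Since $s\ge\sigma$, we also have $\lambda^{n-1}\lesssim R^n$. Therefore
\begin{equation}\label{amp}
  R^{-n/m}\lesssim\lambda^{-s-\frac{n-1}2}\le\lambda^{-n/2}.
\end{equation}
Let $\Phi$ and $W$ be given by Lemma \ref{lem_block}, and let
$\mathcal L=\{y\in10\Z^n;\ |y|\le R\}$. By \eqref{type} and \eqref{bal}, there
are signs $e_y$ and a constant $c>0$, independent of $R$, such that
\[
  U_R=cR^{-n/m}\sum_{y\in\mathcal L}e_y\Phi(\cdot-y)
\]
satisfies $\|U_R\|_\cX\le1$. For these data $D=0$.

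Put $a=c\delta R^{-n/m}$. We claim that, if $\delta_0$ is small,
\begin{equation}\label{low}
  \|u\|_{L^1(K+(0,y))}\ge\frac a2\qquad(y\in\mathcal L).
\end{equation}
Fix $y$ and translate it to the origin. The data of $u$ then equal $e_ya\Phi$ on
$|x|\le2$. By finite propagation speed, $z=u-e_yaW$ satisfies
$z=\cI(\one_K|u|^p)$ on $K$. By \eqref{amp} we have
$\|aW\|_{L^\infty(K)}\lesssim\delta$. Since $b'<2$, it follows that
\[
  \||aW|^p\|_{L^{b'}(K)}\lesssim\delta^{p-1}\|aW\|_{L^2(K)}\lesssim\delta^{p-1}a .
\]
Let $K_{t_1}=K\cap\{t\le t_1\}$. Lemma \ref{lem_str} gives
\[
  \|z\|_{L^b(K_{t_1})}\le C\delta^{p-1}a+C\|z\|_{L^b(K_{t_1})}^p
  \qquad(0\le t_1\le1).
\]
The left-hand side is continuous in $t_1$ and vanishes at $t_1=0$. For small
$\delta_0$ we conclude that $\|z\|_{L^b(K)}\le2C\delta^{p-1}a$. As
$\|W\|_{L^1(K)}=1$, this proves \eqref{low}.

The sets $K+(0,y)$ are disjoint and lie in $\Omega_{2R}$, and their number is
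comparable to $R^n$. By \eqref{low}, H\"older's inequality and \eqref{test2},
\[
  R^n(\delta R^{-n/m})^p\lesssim\iint_{\Omega_{2R}}|u|^p
  \lesssim R^{n-\frac2{p-1}} .
\]
This means that $\delta\lesssim R^{-2\omega_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ub}]
(i) Here $\omega>0$. For small $\ve$, define $R$ by $CR^{-2\omega}=\ve/2$, where
$C$ is the constant of Proposition \ref{prop_bu}. For $U=U_R$ that proposition
gives $T(\ve)\le16R^2\lesssim\ve^{-1/\omega}$.

(ii) Fix a large $i_0$. Choose points $x_i$, $i\ge i_0$, such that the balls
$|x-x_i|\le4\cdot2^i$ are disjoint, and put
\[
  U=\sum_{i\ge i_0}i^{-2}U_{2^i}(\cdot-x_i).
\]
Then $U$ is smooth and $\|U\|_\cX\le1$. We apply Proposition \ref{prop_bu} around
$x_i$ with $\delta=\ve i^{-2}$. It shows that $T(\ve)\le16\cdot4^i$ as soon as
$\ve>Ci^24^{-i\omega}$. For small $\ve$, the least such $i\ge i_0$ satisfies
$i\lesssim|\log\ve|$ and $4^{i\omega}\lesssim\ve^{-1}|\log\ve|^2$.

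(iii) We follow \cite{IkSo19}. Let $u_0=0$, and let
$u_1\in C_0^\infty(\{|x|<1\})$ be nonnegative and nonzero, with
$\|U\|_\cX\le1$. Put $D=\ve\int u_1$ and $S_i=D+\iint|u|^p\psi_{2^i}$. We have
$\frac{n+2}{p'}=2$ and
$\psi_\rho-\psi_{\rho/2}\ge\psi_\rho\one_{\Omega_\rho\setminus\Omega_{\rho/2}}$.
Hence \eqref{test1} gives $S_i^p\le C(S_i-S_{i-1})$ whenever $i\ge1$ and
$4^i<T(\ve)$. It follows that
\[
  S_{i-1}^{1-p}-S_i^{1-p}\ge(p-1)S_i^{-p}(S_i-S_{i-1})\ge c>0 .
\]
Summing these inequalities and using $S_0\ge D$, we find that
$i\lesssim\ve^{-(p-1)}$ whenever $4^i<T(\ve)$. This proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BrMi18} H. Brezis, P. Mironescu,
\emph{Gagliardo--Nirenberg inequalities and non-inequalities: the full story},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 1355--1376.

\bibitem{ChRe23} W. Chen, M. Reissig,
\emph{On the critical exponent and sharp lifespan estimates for semilinear damped
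wave equations with data from Sobolev spaces of negative order},
J. Evol. Equ. \textbf{23} (2023); arXiv:2108.05667.

\bibitem{DA24} M. D'Abbicco,
\emph{Semilinear damped wave equations with data from Sobolev spaces of negative
order: the critical case in Euclidean setting and in the Heisenberg space},
arXiv:2408.11756.

\bibitem{HaKaNa04} N. Hayashi, E. I. Kaikina, P. I. Naumkin,
\emph{Damped wave equation with super critical nonlinearities},
Differential Integral Equations \textbf{17} (2004), 637--652.

\bibitem{IIOW} M. Ikeda, T. Inui, M. Okamoto, Y. Wakasugi,
\emph{$L^p$-$L^q$ estimates for the damped wave equation and the critical exponent
for the nonlinear problem with slowly decaying data},
Commun. Pure Appl. Anal. \textbf{18} (2019), 1967--2008; arXiv:1710.06538.

\bibitem{IkInWa17} M. Ikeda, T. Inui, Y. Wakasugi,
\emph{The Cauchy problem for the nonlinear damped wave equation with slowly
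decaying data}, arXiv:1605.04616.

\bibitem{IkInWa25} M. Ikeda, T. Inui, Y. Wakasugi,
\emph{Existence of solutions to the semilinear damped wave equation with non-$L^2$
slowly decaying data: polynomial nonlinearity case}, arXiv:2505.10768.

\bibitem{IkSo19} M. Ikeda, M. Sobajima,
\emph{Sharp upper bound for lifespan of solutions to some critical semilinear
parabolic, dispersive and hyperbolic equations via a test function method},
Nonlinear Anal. \textbf{182} (2019), 57--74.

\bibitem{IkOh02} R. Ikehata, M. Ohta,
\emph{Critical exponents for semilinear dissipative wave equations in $\R^N$},
J. Math. Anal. Appl. \textbf{269} (2002), 87--97.

\bibitem{IkTa05} R. Ikehata, K. Tanizawa,
\emph{Global existence of solutions for semilinear damped wave equations in $\R^N$
with noncompactly supported initial data},
Nonlinear Anal. \textbf{61} (2005), 1189--1208.

\bibitem{LaZh19} N.-A. Lai, Y. Zhou,
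\emph{The sharp lifespan estimate for semilinear damped wave equation with Fujita
critical power in high dimensions}, arXiv:1702.07073.

\bibitem{LiSo95} H. Lindblad, C. D. Sogge,
\emph{On existence and scattering with minimal regularity for semilinear wave
equations}, J. Funct. Anal. \textbf{130} (1995), 357--426.

\bibitem{MaTe06} Y. Maekawa, Y. Terasawa,
\emph{The Navier--Stokes equations with initial data in uniformly local $L^p$
spaces}, Differential Integral Equations \textbf{19} (2006), 369--400.

\bibitem{Ma76} A. Matsumura,
\emph{On the asymptotic behavior of solutions of semi-linear wave equations},
Publ. Res. Inst. Math. Sci. \textbf{12} (1976), 169--189.

\bibitem{Mg25} M. Matsunaga,
\emph{On semilinear damped wave equations with initial data in homogeneous Sobolev
spaces}, arXiv:2511.05670.

\bibitem{Mi80} A. Miyachi,
\emph{On some estimates for the wave equation in $L^p$ and $H^p$},
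J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 331--354.

\bibitem{NaOn93} M. Nakao, K. Ono,
\emph{Existence of global solutions to the Cauchy problem for the semilinear
dissipative wave equations}, Math. Z. \textbf{214} (1993), 325--342.

\bibitem{Na04} T. Narazaki,
\emph{$L^p$-$L^q$ estimates for damped wave equations and their applications to
semi-linear problem}, J. Math. Soc. Japan \textbf{56} (2004), 585--626.

\bibitem{On03} K. Ono,
\emph{Global existence and asymptotic behavior of small solutions for semilinear
dissipative wave equations},
Discrete Contin. Dyn. Syst. \textbf{9} (2003), 651--662.

\bibitem{Pe80} J. C. Peral,
\emph{$L^p$ estimates for the wave equation},
J. Funct. Anal. \textbf{36} (1980), 114--145.

\bibitem{So19} M. Sobajima,
\emph{Global existence of solutions to semilinear damped wave equation with slowly
decaying initial data in exterior domain}, arXiv:1812.10664.

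\bibitem{St77} R. S. Strichartz,
\emph{Restrictions of Fourier transforms to quadratic surfaces and decay of
solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{ToYo01} G. Todorova, B. Yordanov,
\emph{Critical exponent for a nonlinear wave equation with damping},
J. Differential Equations \textbf{174} (2001), 464--489.

\bibitem{Tr92} H. Triebel,
\emph{Theory of Function Spaces II}, Birkh\"auser, Basel, 1992.

\bibitem{We81} F. B. Weissler,
\emph{Existence and non-existence of global solutions for a semilinear heat
equation}, Israel J. Math. \textbf{38} (1981), 29--40.

\bibitem{Zh01} Q. S. Zhang,
\emph{A blow-up result for a nonlinear wave equation with damping: the critical
case}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{333} (2001), 109--114.

\end{thebibliography}

\end{document}
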